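\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathscr{S}}

\title[Bilinear radial Fourier multipliers]{A short proof of the boundedness of bilinear radial Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honz\'\i{}k and Male\v{c}ek proved that a radial symbol on $\R^{2n}$ whose dyadic pieces lie uniformly in $L^2_{1/2+\epsilon}$ is a bilinear multiplier from $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$. We deduce their theorem from a single identity. It splits the operator into two copies of a fixed smooth paraproduct, composed with bounded linear multipliers, and a remainder controlled by Plancherel's theorem. No maximal functions or Hardy spaces are needed. If the smoothness is measured on the one-dimensional profile of the symbol, the resulting constant does not depend on $n$.
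\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\sigma$ on $\R^n\times\R^n$ defines the bilinear operator
$$
T_\sigma(f,g)(x)=\int_{\R^{2n}}\sigma(\xi,\eta)\wh f(\xi)\wh g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\, d\eta
$$
on Schwartz functions, and more generally whenever $\wh f,\wh g\in L^1$. We are concerned with its boundedness from $L^2\times L^2$ to $L^1$.

By the Coifman--Meyer theorem (see \cite{CM}, \cite{KS}, \cite{GT}), this boundedness holds if $|\partial^\alpha\sigma(\zeta)|\le C_\alpha|\zeta|^{-|\alpha|}$ for all $\alpha$ and all $\zeta\in\R^{2n}\setminus\{0\}$. Grafakos, He and Honz\'\i{}k \cite{GHH} showed that it is enough for the rescaled dyadic pieces of $\sigma$ to be uniformly in $L^r_s$, where $1<r<\infty$ and $s>\max\{n/2,2n/r\}$. Radial symbols can be much rougher. Bernicot, Grafakos, Song and Yan \cite{BGSY} proved the bound for bilinear Bochner--Riesz means of every positive order, and Honz\'\i{}k and Male\v{c}ek \cite[Theorem 2]{HM} obtained the following general result.

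\begin{theorem}\label{Main}
Let $\wh\psi\in C_0^\infty(\R^{2n})$ be a nonnegative radial function, supported in $\{1/4\le|\zeta|\le4\}$, with $\sum_{j\in\Z}\wh\psi(2^{-j}\zeta)=1$ for $\zeta\ne0$. If $\sigma$ is radial on $\R^{2n}$ and, for some $\epsilon>0$,
$$
\sup_{j\in\Z}\|\sigma(2^j\cdot)\wh\psi\|_{L^2_{1/2+\epsilon}(\R^{2n})}\le A<\infty,
$$
then there is $C=C(n,\epsilon)$ such that for all $f,g\in\Sch(\R^n)$
\begin{equation}\label{bound}
\|T_\sigma(f,g)\|_1\le CA\|f\|_2\|g\|_2.
\end{equation}
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{Main}. We keep the starting point of \cite{HM}: a Fourier expansion in the variable $|\xi|^2+|\eta|^2$ separates $\xi$ from $\eta$. (Separation of variables by Fourier expansion goes back to Coifman and Meyer, and is also used in \cite{BGSY}.) The difficulty is to sum over the scales. For this, the proof in \cite{HM} decomposes both inputs dyadically, groups the Fourier coefficients into blocks, and divides the frequencies into diagonal and off-diagonal ranges that depend on the block. It then rearranges the coefficients and applies the maximal theorem and the square function characterization of $H^1$.

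We replace the decompositions and the rearrangement by the identity
\begin{equation}\label{idea}
e^{i(a+b)}=e^{ia}+e^{ib}-1+(e^{ia}-1)(e^{ib}-1).
\end{equation}
Both factors in the last term vanish at zero frequency, so the Cauchy--Schwarz inequality handles all scales at once. The constant contributes nothing. In the first two terms the Fourier expansion can be summed back, and the rough symbol then acts on just one input, as a linear multiplier on $L^2$. What is left is a smooth paraproduct that does not depend on $\sigma$.

Removing paraproducts to gain cancellation is an idea familiar from the $T(1)$ theorem of David and Journ\'e \cite{DJ}. The bound for our paraproduct is classical, being a case of the Coifman--Meyer theorem. We nevertheless include a proof by integration by parts, so that the whole argument uses only $L^2$ methods. For related heat flow proofs of paraproduct estimates see Kova\v{c} and \v{S}kreb \cite{KSk}, and for dimension-free estimates for semigroup paraproducts see Mei \cite{Mei}.

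The same argument also gives a constant which is independent of the dimension.

\begin{theorem}\label{Free}
Let $\varphi\in C_0^\infty(\R)$ be nonnegative and supported in $[1,2]$, with $\int_0^\infty\varphi(r)\,dr/r=1$. Let $F$ be a function on $(0,\infty)$ such that, for some $\epsilon>0$,
$$
\sup_{t>0}\|F(t\,\cdot)\varphi\|_{L^2_{1/2+\epsilon}(\R)}\le A<\infty.
$$
Then \eqref{bound} holds for $\sigma(\xi,\eta)=F(|\xi|^2+|\eta|^2)$, with $C$ depending only on $\epsilon$ and $\varphi$.
\end{theorem}

\section{Definitions and lemmas}

The Sobolev norm is $\|U\|_{L^2_s}=\|(1+|\cdot|^2)^{s/2}\wh U\|_2$. It increases with $s$, so we assume from now on that $0<\epsilon<1/2$. We fix a function $\varphi$ as in Theorem~\ref{Free}. The letter $C$ will denote constants depending only on $\epsilon$ and $\varphi$, while $C_n$ may also depend on $n$.

Let $L=-\Delta$ on $\R^n$. For a bounded function $m$ on $(0,\infty)$, we write $m(L)$ for the linear Fourier multiplier with symbol $m(4\pi^2|\xi|^2)$. In particular, $P_t=e^{-tL}$ is convolution with the heat kernel $k_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}$.

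We write a radial symbol as $\sigma(\zeta)=F(4\pi^2|\zeta|^2)$, and for $t>0$ we set
$$
G_t(r)=e^r\varphi(r)F(r/t).
$$
This is regarded as a function on $\R$ which vanishes outside $[1,2]$. Both theorems come from the following statement.

\begin{lemma}\label{main_lemma}
If $B=\sup_{t>0}\|G_t\|_{L^2_{1/2+\epsilon}(\R)}$ is finite, then
$$
\|T_\sigma(f,g)\|_1\le CB\|f\|_2\|g\|_2,\qquad f,g\in\Sch(\R^n).
$$
\end{lemma}

Theorem~\ref{Free} follows at once. Indeed, its hypothesis is invariant under dilations of $F$, and multiplication by $e^r$ is bounded on the functions in $L^2_{1/2+\epsilon}(\R)$ supported in $[1,2]$. To obtain Theorem~\ref{Main}, we combine Lemma~\ref{main_lemma} with the next lemma.

\begin{lemma}\label{trace}
Under the assumptions of Theorem~\ref{Main}, we have $B\le C_nA$.
\end{lemma}

The finiteness of $B$ will be used only through the estimate
\begin{equation}\label{wiener}
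\int_\R|\wh{G_t}(\tau)|(1+|\tau|)^{\epsilon/2}\,d\tau
\le CB\Big(\int_\R\frac{d\tau}{(1+|\tau|)^{1+\epsilon}}\Big)^{1/2}\le CB,
\end{equation}
which is the Cauchy--Schwarz inequality. It shows that each $G_t$ agrees almost everywhere with a continuous function bounded by $CB$. Since $t$ is arbitrary, the same is true of $F$ on $(0,\infty)$. Changing $F$ on a null set does not affect $T_\sigma$, so we may assume that
\begin{equation}\label{Fbdd}
F\text{ is continuous and }|F|\le CB.
\end{equation}

Our key lemma is the integrated form of \eqref{idea}. To state it, put
$$
q(a,b)=\int_0^\infty\varphi(ta)e^{-tb}\,\frac{dt}t,
\qquad
m_\tau(r)=(e^{2\pi i\tau r}-1)e^{-r}.
$$

\begin{lemma}\label{key_lemma}
Assume \eqref{wiener} and \eqref{Fbdd}. Then for all $a,b>0$
\begin{multline*}
F(a+b)=F(a)q(a,b)+F(b)q(b,a)\\
+\int_0^\infty\!\!\int_\R\wh{G_t}(\tau)\,m_\tau(ta)\,m_\tau(tb)\,d\tau\,\frac{dt}t.
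\end{multline*}
\end{lemma}

\section{Proof of Lemma \ref{trace}}

For a function $U$ on $\R^{2n}$, consider the localized spherical mean
$$
SU(r)=e^r\varphi(r)\int_{\mathbb S^{2n-1}}U\Big(\frac{\sqrt r}{2\pi}\,\omega\Big)\,d\omega,
$$
where $d\omega$ has total mass one and $SU=0$ outside $[1,2]$. By the Cauchy--Schwarz inequality and polar coordinates, $\|SU\|_2\le C_n\|U\|_2$. Differentiating under the integral, we get in the same way $\|(SU)'\|_2\le C_n(\|U\|_2+\|\nabla U\|_2)$. Thus $S$ is bounded from $L^2_s(\R^{2n})$ to $L^2_s(\R)$ for $s=0$ and $s=1$. Since $L^2_s=[L^2,L^2_1]_s$ for $0<s<1$ (see \cite[Theorem 6.4.5]{BL}), it is also bounded for $s=1/2+\epsilon$.

Put $\sigma_j=\sigma(2^j\cdot)\wh\psi$ and $\rho_j=2^{-j}t^{-1/2}$. Then
$$
G_t=S\big[\sigma(t^{-1/2}\,\cdot)\big]=\sum_{j\in\Z}S\big[\sigma_j(\rho_j\,\cdot)\big].
$$
As $SU$ depends only on the values of $U$ in $\{1/8\le|\zeta|\le1/4\}$, only the terms with $1\le\rho_j\le32$ can be nonzero. There are at most six of them, and each has norm at most $C_nA$ in $L^2_{1/2+\epsilon}(\R)$.
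\qed

\section{Proof of key Lemma \ref{key_lemma}}

Expand the product $m_\tau(ta)m_\tau(tb)$ and apply Fourier inversion. Since $G_t(0)=0$, we obtain
\begin{align*}
\int_\R\wh{G_t}(\tau)\,&m_\tau(ta)\,m_\tau(tb)\,d\tau\\
&=e^{-ta-tb}\big(G_t(ta+tb)-G_t(ta)-G_t(tb)\big)\\
&=F(a+b)\varphi(ta+tb)-F(a)\varphi(ta)e^{-tb}-F(b)\varphi(tb)e^{-ta}.
\end{align*}
Now integrate against $dt/t$ and use $\int_0^\infty\varphi(ta+tb)\,dt/t=1$.
\qed

\section{Proof of Lemma \ref{main_lemma}}

We apply Lemma~\ref{key_lemma} with $a=4\pi^2|\xi|^2$ and $b=4\pi^2|\eta|^2$. It gives
\begin{equation}\label{split}
T_\sigma(f,g)=\Pi(F(L)f,g)+\Pi(F(L)g,f)+R(f,g),
\end{equation}
where $\Pi$ has the symbol $q(a,b)\in[0,1]$, and the symbol of $R$ is the double integral in the lemma. We call $R$ the diagonal part and the other two terms the off-diagonal parts.

\subsection{Diagonal part}

Let $d\mu=|\wh{G_t}(\tau)|\,d\tau\,dt/t$ on $\R\times(0,\infty)$. The inequality $|e^{2\pi iy}-1|^2\le C|y|^{\epsilon/2}$ and \eqref{wiener} show that for every $a>0$
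\begin{equation}\label{square}
\int|m_\tau(ta)|^2\,d\mu\le CB\int_0^\infty(ta)^{\epsilon/2}e^{-2ta}\,\frac{dt}t\le CB.
\end{equation}
In particular $\int|m_\tau(ta)m_\tau(tb)|\,d\mu\le CB$ for all $a,b>0$, so Fubini's theorem gives
$$
R(f,g)=\int_0^\infty\!\!\int_\R\wh{G_t}(\tau)\,\big(m_\tau(tL)f\big)\big(m_\tau(tL)g\big)\,d\tau\,\frac{dt}t.
$$
By the Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{square},
\begin{align*}
\|R(f,g)\|_1
&\le\Big(\int\|m_\tau(tL)f\|_2^2\,d\mu\Big)^{1/2}\Big(\int\|m_\tau(tL)g\|_2^2\,d\mu\Big)^{1/2}\\
&\le CB\|f\|_2\|g\|_2.
\end{align*}

\subsection{Off-diagonal parts}

By \eqref{Fbdd}, the operator $F(L)$ has norm at most $CB$ on $L^2$. Hence it remains to show that
\begin{equation}\label{para}
\|\Pi(f,g)\|_1\le C\|f\|_2\|g\|_2,\qquad f,g\in\Sch(\R^n).
\end{equation}
(This extends to the inputs in \eqref{split} by approximating their Fourier transforms in $L^1\cap L^2$ and using Fatou's lemma.)

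The function $\sigma$ no longer appears. The symbol of $\Pi$ equals
$$
\int_1^2\varphi(r)e^{-r|\eta|^2/|\xi|^2}\,\frac{dr}r,
$$
which is homogeneous of degree zero and extends smoothly to $\R^{2n}\setminus\{0\}$. The Coifman--Meyer theorem therefore gives \eqref{para} with a constant $C_n$, and this already proves Theorem~\ref{Main}. The rest of the section is the direct proof of \eqref{para} promised in the introduction.

Take $h\in C_0^\infty(\R^n)$ with $|h|\le1$, let $\theta(r)=e^r\varphi(r)/r$, and put
$$
u=\theta(tL)f,\qquad v=P_tg,\qquad w=P_th.
$$
For each $t$ these are Schwartz functions of $x$, and $|w|\le1$. We write $\nabla$ for the gradient in $x$ and $\|\cdot\|_*$ for the norm of $L^2(\R^n\times(0,\infty),dx\,dt)$. By Plancherel's theorem,
\begin{equation}\label{plan}
\|\nabla u\|_*=\|\theta\|_2\|f\|_2,\qquad \|\nabla v\|_*^2=\tfrac12\|g\|_2^2.
\end{equation}
The definition of $q$ gives $\Pi(f,g)=\int_0^\infty(\varphi(tL)f)\,v\,dt/t$, and we have $\varphi(tL)f=-t\Delta P_tu$. Integration by parts then yields
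\begin{equation}\label{dual}
\int_{\R^n}\Pi(f,g)\,h\,dx=\int_0^\infty\!\!\int_{\R^n}\nabla u\cdot\nabla P_t(vh)\,dx\,dt.
\end{equation}
The change in the order of integration is allowed because $v$ is bounded and $\int_0^\infty\|\varphi(tL)f\|_\infty\,dt/t\le\|\wh f\|_1$. We split $\nabla P_t(vh)=v\nabla w+E$, in the manner of \cite{CM2}, and estimate the two terms.

For $v\nabla w$ we use the standard energy argument of Caccioppoli. We have $\partial_t|v|^2=\Delta|v|^2-2|\nabla v|^2$, and similarly for $w$. Therefore
\begin{align*}
\frac d{dt}\int|vw|^2\,dx
&=-2\int\big(|v\nabla w|^2+|w\nabla v|^2+\nabla|v|^2\cdot\nabla|w|^2\big)\,dx\\
&\le\int\big(-2|v\nabla w|^2+8|v\nabla w||\nabla v|\big)\,dx\\
&\le\int\big(-|v\nabla w|^2+16|\nabla v|^2\big)\,dx.
\end{align*}
Integrating in $t$, we get $\|v\nabla w\|_*^2\le\|gh\|_2^2+16\|\nabla v\|_*^2\le9\|g\|_2^2$.

For fixed $t$, the second term is
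$$
E(x)=-\frac1{2t}\int_{\R^n}y\,h(x-y)\big(v(x-y)-v(x)\big)k_t(y)\,dy.
$$
The functions $y_i/\sqrt{2t}$, $1\le i\le n$, are orthonormal in $L^2(k_t\,dy)$. Bessel's inequality, followed by integration in $x$, gives
\begin{align*}
\|E\|_2^2&\le\frac1{2t}\int\|v(\cdot-y)-v\|_2^2\,k_t(y)\,dy\\
&\le\frac1{2t}\int\|y\cdot\nabla v\|_2^2\,k_t(y)\,dy=\|\nabla v\|_2^2.
\end{align*}
Thus $\|E\|_*\le\|g\|_2$, and so $\|\nabla P_t(vh)\|_*\le4\|g\|_2$. By \eqref{plan} and the Cauchy--Schwarz inequality, \eqref{dual} is at most $4\|\theta\|_2\|f\|_2\|g\|_2$ in absolute value. Taking the supremum over $h$ proves \eqref{para}.
\qed

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BGSY} F. Bernicot, L. Grafakos, L. Song and L. Yan, \emph{The bilinear Bochner--Riesz problem}, J. Anal. Math. \textbf{127} (2015), 179--217.

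\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier (Grenoble) \textbf{28} (1978), 177--202.

\bibitem{CM2} R. R. Coifman and Y. Meyer, \emph{A simple proof of a theorem by G. David and J.-L. Journ\'e on singular integral operators}, in: Probability Theory and Harmonic Analysis, Dekker, 1986, 61--65.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.

\bibitem{GHH} L. Grafakos, D. He and P. Honz\'\i{}k, \emph{The H\"ormander multiplier theorem, II: The bilinear local $L^2$ case}, arXiv:1607.02622.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{HM} P. Honz\'\i{}k and M. Male\v{c}ek, \emph{Boundedness of bilinear radial Fourier multipliers}, arXiv:2601.09412.

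\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{KSk} V. Kova\v{c} and K. A. \v{S}kreb, \emph{Bellman functions and $L^p$ estimates for paraproducts}, arXiv:1609.02895.

\bibitem{Mei} T. Mei, \emph{Dimension-free $H^1$-BMO duality --- an endpoint of Stein's universal Littlewood--Paley theory}, arXiv:1204.5082.

\end{thebibliography}

\end{document}
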